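\documentclass[11pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}

\title[The Fano criterion for blowups of Grassmannians]{An elementary proof of the Fano criterion for blowups of Grassmannians}
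\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masamura has determined, in arbitrary characteristic, which successive blowups of $\Gr(d,n+1)$, $n\ge3$, along transverse sub-Grassmannians are Fano.
We give a shorter proof of his theorem, without Harder--Narasimhan filtrations, Schubert calculus, or a classification of exceptional configurations.
Sufficiency is proved by writing down sections.
For necessity, a single lemma on lines in projective space supplies both the lines and the conics that obstruct ampleness.
The proof also shows that the anticanonical systems of these Fano varieties are base point free.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Few Fano fourfolds of large Picard number are known apart from products of surfaces.
Casagrande's work on their classification points to a source of examples: blow up $\PP^4$, a quadric, or a cubic along planes any two of which share a single point.
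She asks how many planes can be blown up before the Fano property is lost \cite[Questions~11.4--11.6]{Casagrande}.
The cubic is treated by Secci \cite{Secci}.
The other two questions concern blowups of Grassmannians along sub-Grassmannians.

For one center and over $\CC$, the Fano blowups of this kind are determined by Hu, Ke, Li, and Song \cite[Theorem~1.1]{HKLS}, and Biswas and Saha extend this to flag varieties \cite{BiswasSaha}.
Manivel shows that the quadric fourfold blown up along five general planes of one family is Fano \cite{Manivel}, and Belmans and Reineke identify this fourfold with a quiver moduli space \cite{BelmansReineke}.
The general case is settled by Masamura \cite{Masamura}, whose proof is the only one we know of.
The purpose of this paper is to give a simpler one.

The ground field $k$ is algebraically closed, of any characteristic.
We denote by $\Gr(d,V)$ the variety of $d$-dimensional subspaces of $V$.
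Transversality and successive blowups are recalled in Section~\ref{ss:blowups}.

\begin{thm}[{\cite[Theorem~1.1]{Masamura}; see Theorem~\ref{thm:main}}]\label{introthm}
Let $\dim V=n+1\ge4$ and $1\le d\le n$.
Consider sub-Grassmannians $Z_i=\Gr(d,W_i)$, $1\le i\le s$, of $X=\Gr(d,V)$, where $\dim W_i\ge d$.
Suppose that they have codimensions $r_i\ge2$ and meet transversely, and let $\tilde X$ be their successive blowup.
\begin{enumerate}
\item For $d\ne2$, the variety $\tilde X$ is Fano exactly when $\sum_i(r_i-1)\le n$.
\item For $d=2$, it is Fano exactly when $\sum_i(r_i-1)\le2n+1$ and, in addition, $\sum_{i\in I}(r_i-1)\le n$ whenever $\bigcap_{i\in I}W_i\ne0$.
\end{enumerate}
\end{thm}

Masamura's answers to the questions on $\PP^4$ and the quadric are special cases (Corollary~\ref{cor:fourfolds}).
Our argument also shows that $|-K_{\tilde X}|$ is base point free whenever $\tilde X$ is Fano.

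We now compare the two proofs.
In \cite{Masamura}, sufficiency comes from estimates on the Harder--Narasimhan filtration of the dual tautological bundle over an arbitrary curve.
For necessity, lines are found by an induction with the Pieri formula.
A numerical analysis then reduces the configurations not excluded by lines to two types, and conics are constructed separately for each type.
We replace these steps as follows.
\begin{itemize}
\item For sufficiency, we exhibit a section that does not vanish at a given point.
When $d=2$, this amounts to splitting a list of points of $\PP^1$ into pairs of distinct points (Lemma~\ref{lem:sections}).
\item A conic in $\Gr(2,V)$ is obtained from a \emph{line} in $\PP(\Hom(k^2,V))=\PP^{2n+1}$.
In this space the center $Z_i$ corresponds to a linear subspace of the same codimension $r_i$.
So both bounds, $n$ and $2n+1$, follow from one elementary statement on lines meeting linear subspaces (Lemma~\ref{lem:incidence}), and the configurations need not be classified.
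\item One inequality shows that lines suffice when $d\ne2$ (Lemma~\ref{lem:minimal}).
\end{itemize}

Several ingredients are taken from earlier work, although we prove all of them here.
From \cite{Masamura} we keep the plan of testing ampleness on lines and conics, the fiber product description of $\tilde X$ and the lifting of curves (Lemmas~2.4--2.6 there), the twisted sections of the dual tautological bundle (Lemma~3.4), the passage to a linear subspace of $X$ (Lemma~3.7), and the idea of excluding a degenerate conic by means of two vectors (Lemma~3.8).
Sufficiency for $d\ne2$ is the one-center argument of \cite[Section~2]{HKLS}, applied to each center.
The products of determinants used for $d=2$ are the classical invariants of points on a line, which go back to Kempe; see \cite[Section~2]{HMSV}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:prelim} contains the general facts on blowups that we need.
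Theorem~\ref{introthm} is proved in Section~\ref{sec:grass}, which ends with the two applications in dimension four.

\section{Preliminaries on successive blowups}\label{sec:prelim}

This section describes a successive blowup as an incidence variety, and derives one sufficient and one necessary condition for it to be Fano.

\subsection{Notation}

Points are closed points.
A smooth projective variety is \emph{Fano} when its anticanonical divisor is ample.
For a vector space or vector bundle $U$, we let $\PP(U)$ parametrize the one-dimensional \emph{subspaces} of $U$ or of its fibers.
This is dual to the convention of \cite{Masamura}.
The fiber of a bundle $\Nc$ at $p$ is written $\Nc(p)$.
On $X=\Gr(d,V)$, the tautological subbundle is $\Sc$, the Pl\"ucker bundle is $\Oc_X(1)=\det\Sc^\vee$, and $\Oc_X(-K_X)\cong\Oc_X(\dim V)$.

\subsection{Blowups along transverse centers}\label{ss:blowups}

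The material of this subsection is known; compare \cite[Section~2]{Masamura} and, for more general arrangements, \cite{Li}.

\begin{defi}
Smooth subvarieties $Z_1,\dots,Z_s$ of a smooth variety \emph{meet transversely} if, at each point $p$, the conormal spaces of those $Z_i$ that contain $p$ form a direct sum.
Equivalently, these $Z_i$ are cut out near $p$ by disjoint subsets of one regular system of parameters.
\end{defi}

\begin{setting}\label{set:general}
Let $X$ be a smooth projective variety.
For $1\le i\le s$, let $\sigma_i$ be a section of a vector bundle $\Nc_i$ of rank $r_i\ge2$, whose zero scheme $Z_i$ is a smooth subvariety of codimension $r_i$.
Suppose that the $Z_i$ meet transversely.
Starting from $X^{(0)}=X$, let $X^{(i)}$ be the blowup of $X^{(i-1)}$ along the strict transform of $Z_i$.
The \emph{successive blowup} is $\pi\colon\tilde X=X^{(s)}\to X$.
We write $E_i$ for the total transform on $\tilde X$ of the $i$-th exceptional divisor.
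\end{setting}

\begin{lem}\label{lem:model}
In Setting~\ref{set:general}, the variety $\tilde X$ is smooth, and $K_{\tilde X}=\pi^*K_X+\sum_i(r_i-1)E_i$.
As a scheme over $X$,
\[
\tilde X=\{(p,\ell_1,\dots,\ell_s)\mid\sigma_i(p)\in\ell_i\text{ for all }i\}\subseteq\PP(\Nc_1)\times_X\dots\times_X\PP(\Nc_s),
\]
and $\Oc_{\tilde X}(E_i)$ is the line subbundle of $\pi^*\Nc_i$ with fibers $\ell_i$.
\end{lem}

\begin{proof}
For $s=1$ this is the usual description of a smooth blowup: in a local frame where $\sigma_1=(x_1,\dots,x_{r_1})$, the incidence equations are $x_ay_b=x_by_a$.
We can apply it $s$ times, provided that the strict transform of $Z_i$ in $X^{(i-1)}$ is smooth of codimension $r_i$ and is the zero scheme of the pullback of $\sigma_i$.

This can be checked near a point $p\in X$, ignoring the centers that miss $p$.
By transversality, the components of the $\sigma_j$ define near $p$ a smooth morphism to $\prod_j\Aff^{r_j}$.
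Assume inductively that $X^{(i-1)}$ is the pullback of
\[
\prod_{j<i}\Bl_0\Aff^{r_j}\times\prod_{j\ge i}\Aff^{r_j}.
\]
In this product, the locus where the $i$-th component vanishes is smooth of codimension $r_i$, and its part outside the exceptional divisors is dense in it.
Smooth pullback preserves these properties, which gives the required statement for $Z_i$.
Blowing up this locus changes only the $i$-th factor.
As blowups commute with flat base change, the induction continues.
\end{proof}

\begin{lem}\label{lem:ample}
In Setting~\ref{set:general}, let $H$ be the pullback of a very ample divisor on $X$.
If $-2K_{\tilde X}-H$ is globally generated, then $\tilde X$ is Fano.
\end{lem}

\begin{proof}
The divisor $-2K_{\tilde X}=H+(-2K_{\tilde X}-H)$ is globally generated and is positive on the curves not contracted by $\pi$.
By Lemma~\ref{lem:model}, the fiber of $\pi$ over $p$ is $\prod_{i:\,p\in Z_i}\PP^{r_i-1}$, and $-K_{\tilde X}$ has degree $r_i-1>0$ on the $i$-th factor.
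So the morphism given by $|-2K_{\tilde X}|$ contracts no curve and is finite.
\end{proof}

\begin{lem}\label{lem:lift}
In Setting~\ref{set:general}, suppose that $\tilde X$ is Fano.
Let $g\colon\PP^1\to X$ be a nonconstant morphism with $\deg g^*\Nc_i>0$ for all $i$.
If its image meets $Z_i$ for all $i$ in a set $I$, then
\[
\sum_{i\in I}(r_i-1)<\deg g^*(-K_X).
\]
\end{lem}

\begin{proof}
We choose line subbundles $\Lc_i\subseteq g^*\Nc_i$ containing the sections $g^*\sigma_i$.
If $g^*\sigma_i\ne0$, take the saturation of the subsheaf it generates.
Its degree is the number of zeros of $g^*\sigma_i$, counted with multiplicity.
If $g^*\sigma_i=0$, split $g^*\Nc_i$ into line bundles and take a summand of positive degree.
Thus $\deg\Lc_i\ge0$ for all $i$, and $\deg\Lc_i\ge1$ for $i\in I$.
By Lemma~\ref{lem:model}, the $\Lc_i$ define a lift $\tilde g\colon\PP^1\to\tilde X$ with $\tilde g^*\Oc_{\tilde X}(E_i)=\Lc_i$.
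The claim follows from
\[
0<\deg\tilde g^*(-K_{\tilde X})=\deg g^*(-K_X)-\sum_i(r_i-1)\deg\Lc_i.\qedhere
\]
\end{proof}

\section{The Fano criterion for Grassmannians}\label{sec:grass}

We now specialize to Grassmannians.
Sufficiency is proved in Section~\ref{ss:sections}, and necessity in Sections~\ref{ss:curves} and~\ref{ss:criterion}.

\subsection{Setting}

Let $W\subsetneq V$ be a subspace of dimension at least $d$.
The maps $P\hookrightarrow V\to V/W$, for $P\in\Gr(d,V)$, form a section $\sigma_W$ of $\Sc^\vee\otimes(V/W)$.
If $P\subseteq W$ and $V=P\oplus P'$, then on the standard chart $\Hom(P,P')$ this section is the linear surjection $\Hom(P,P')\to\Hom(P,V/W)$.
Hence its zero scheme is $\Gr(d,W)$, which has codimension $d\codim W$ and has conormal space $P\otimes(V/W)^\vee$ at $P$.
In particular, sub-Grassmannians $\Gr(d,W_i)$ meet transversely exactly when codimensions add in every intersection of some of the $W_i$ that has dimension at least $d$.

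\begin{setting}\label{set:grass}
In Setting~\ref{set:general}, take $X=\Gr(d,V)$ with $\dim V=n+1\ge4$ and $1\le d\le n$, and take $Z_i=\Gr(d,W_i)$, $\Nc_i=\Sc^\vee\otimes(V/W_i)$, and $\sigma_i=\sigma_{W_i}$.
Put $H=\pi^*\Oc_X(1)$ and
\[
c_i=\codim W_i,\qquad m_i=r_i-1=dc_i-1\ge1,\qquad m=\sum_{i=1}^sm_i.
\]
For $I\subseteq\{1,\dots,s\}$, put $m(I)=\sum_{i\in I}m_i$ and $W_I=\bigcap_{i\in I}W_i$.
\end{setting}

Lemma~\ref{lem:model} gives
\begin{equation}\label{eq:K}
-K_{\tilde X}=(n+1)H-\sum_im_iE_i.
\end{equation}
Suppose that $\tilde X$ is Fano, and that $g\colon\PP^1\to X$ has degree $a=\deg g^*\Oc_X(1)>0$ and meets $Z_i$ for all $i\in I$.
Then $\deg g^*\Nc_i=ac_i>0$ for all $i$, so Lemma~\ref{lem:lift} gives
\begin{equation}\label{eq:curve}
m(I)<a(n+1).
\end{equation}

\subsection{Sections of the anticanonical divisor}\label{ss:sections}

We first find enough globally generated divisors on $\tilde X$.

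\begin{lem}\label{lem:sections}
In Setting~\ref{set:grass}, the following divisors are globally generated.
\begin{enumerate}
\item The divisors $H-E_i$.
\item For $d=2$, the divisors $bH-\sum_ib_iE_i$, where $b\ge1$ and $b_i\ge0$ are integers such that $\sum_ib_i\le2b$, and $\sum_{i\in I}b_i\le b$ whenever $W_I\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a point $x=(P,\ell_1,\dots,\ell_s)$ of $\tilde X$.
Choose a generator $\psi_i\colon P\to V/W_i$ of $\ell_i$, and put $P_i=\Ker\psi_i\subsetneq P$.
The natural map $P\to V/W_i$ is a multiple of $\psi_i$, so
\[
P_i\subseteq W_i.
\]
Composing the inclusion $\Oc_{\tilde X}(E_i)\subseteq\pi^*\Sc^\vee\otimes(V/W_i)$ with a linear form $f$ on $V/W_i$ gives a global section of $\pi^*\Sc^\vee(-E_i)$.
With $\ell_i$ trivialized by $\psi_i$, its value at $x$ is $f\circ\psi_i$.
Therefore:
\begin{itemize}
\item[$(*)$] every linear form on $P$ that vanishes on $P_i$ is the value at $x$ of a global section of $\pi^*\Sc^\vee(-E_i)$.
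\end{itemize}
Since $\Sc^\vee$ is globally generated, $(*)$ also holds for $i=0$ if we put $E_0=0$ and $P_0=0$.

(1) By $(*)$, there are one section of $\pi^*\Sc^\vee(-E_i)$ and $d-1$ sections of $\pi^*\Sc^\vee$ whose values at $x$ form a basis of $P^\vee$.
Their wedge product is a section of $H-E_i$ that does not vanish at $x$.

(2) Put $b_0=2b-\sum_{i\ge1}b_i$.
We make a list of $2b$ one-dimensional subspaces of the plane $P$, of which $b_i$ carry the label $i$, for $0\le i\le s$.
If $P_i\ne0$, all entries with label $i$ are equal to $P_i$.
The remaining entries are chosen so that each occurs only once in the list.
A repeated entry $\lambda$ then occurs $\sum_{i\in I}b_i$ times, where $I=\{i\mid P_i=\lambda\}$, and we have $\lambda\subseteq W_I$.
So no entry occurs more than $b$ times.

Order the list as $\lambda_1,\dots,\lambda_{2b}$ with equal entries consecutive.
Then $\lambda_j\ne\lambda_{j+b}$ for $1\le j\le b$.
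If $\lambda_j$ has label $i$, then $(*)$ gives a section $\tau_j$ of $\pi^*\Sc^\vee(-E_i)$ whose value at $x$ has kernel $\lambda_j$.
The product
\[
\prod_{j=1}^b(\tau_j\wedge\tau_{j+b})
\]
is a section of $bH-\sum_ib_iE_i$, and none of its factors vanishes at $x$.
\end{proof}

\begin{prop}\label{prop:sufficient}
In Setting~\ref{set:grass}, suppose either that $m\le n$, or that $d=2$, $m\le2n+1$, and $m(I)\le n$ whenever $W_I\ne0$.
Then $-K_{\tilde X}$ is ample and globally generated.
\end{prop}

\begin{proof}
In the first case, $-K_{\tilde X}-H=(n-m)H+\sum_im_i(H-E_i)$ is globally generated by Lemma~\ref{lem:sections}~(1).
Hence so are $-K_{\tilde X}$ and $-2K_{\tilde X}-H$.
In the second case, these two divisors are globally generated by \eqref{eq:K} and Lemma~\ref{lem:sections}~(2), applied with $(b,b_i)=(n+1,m_i)$ and with $(b,b_i)=(2n+1,2m_i)$.
In both cases, Lemma~\ref{lem:ample} gives ampleness.
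\end{proof}

\subsection{Lines and conics meeting the centers}\label{ss:curves}

The curves to which we apply \eqref{eq:curve} come from the following lemma.
It extends the classical fact that any four lines of $\PP^3$ are met by a line, and it requires no general position.

\begin{lem}\label{lem:incidence}
Let $\Pi_1,\dots,\Pi_t\subsetneq\PP^q$ be nonempty linear subspaces, where $q\ge1$, and put $e=\sum_i(\codim\Pi_i-1)$.
\begin{enumerate}
\item If $e<q$, then every point of $\PP^q$ lies on a line meeting all the $\Pi_i$.
\item If $e\le q$, then every line $L\subseteq\PP^q$ has a point that lies on a line meeting all the $\Pi_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Hyperplanes meet every line and do not contribute to $e$, so we discard them.
Write $\PP^q=\PP(U)$ and $\Pi_i=\PP(U_i)$.
For $0\ne u\in U$, consider the natural map
\[
\rho_u\colon U/ku\longrightarrow\bigoplus_{i:\,u\notin U_i}U/(U_i+ku).
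\]
If $u'$ represents a nonzero element of its kernel, then the line through $[u]$ and $[u']$ meets all the $\Pi_i$.
The source of $\rho_u$ has dimension $q$.
The target has dimension at most $e$, with equality only if $[u]$ lies on no $\Pi_i$.
This proves (1).

For (2), suppose that $\rho_u$ is injective for all $[u]\in L$.
Then $e=q$, the line $L$ misses every $\Pi_i$, and the maps $\rho_u$ form an isomorphism of vector bundles
\[
(U\otimes\Oc_L)/\Oc_L(-1)\longrightarrow\bigoplus_{i=1}^t\bigl((U/U_i)\otimes\Oc_L\bigr)/\Oc_L(-1).
\]
The two sides have degrees $1$ and $t$, so $t=1$.
But then $e=\codim\Pi_1-1<q$, a contradiction.
\end{proof}

We apply the lemma first inside $X$.

\begin{prop}\label{prop:lines}
In Setting~\ref{set:grass}, if $\tilde X$ is Fano, then $m(I)\le n$ whenever $\dim W_I\ge d-1$.
\end{prop}

\begin{proof}
Suppose that $I$ is a counterexample.
Shrinking $I$ only enlarges $W_I$, so we may assume that $m(J)\le n$ for all $J\subsetneq I$.
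Choose $V_0\subseteq W_I$ of dimension $d-1$, and put $q=n+1-d$.
The map $[v]\mapsto V_0+kv$ embeds $\PP^q=\PP(V/V_0)$ linearly in $X$.
For $i\in I$, it sends the nonempty subspace $\Pi_i=\PP(W_i/V_0)$, of codimension $c_i$, into $Z_i$.
A line of $\PP^q$ meeting all these $\Pi_i$ will contradict \eqref{eq:curve}.

If $|I|\le2$, such a line clearly exists.
Let $|I|\ge3$, so that $m_i+m_j\le n$ for distinct $i,j\in I$.
If $Z_i$ is a point, then $m_i=\dim X-1\ge n-1>n/2$.
So some $Z_j$ with $j\in I$ is not a point, and $\Pi_j$ contains a line $L$.
Since $c_i-1\le m_i-(d-1)$ for every $i$, we have
\[
\sum_{i\in I\setminus\{j\}}(c_i-1)\le m(I\setminus\{j\})-(d-1)\le q.
\]
Lemma~\ref{lem:incidence}~(2), applied to $L$ and the $\Pi_i$ with $i\in I\setminus\{j\}$, gives the required line.
\end{proof}

For $d=2$ we apply the same lemma to the space of pairs of vectors.

\begin{prop}\label{prop:conics}
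In Setting~\ref{set:grass}, if $d=2$ and $\tilde X$ is Fano, then $m\le2n+1$.
\end{prop}

\begin{proof}
Otherwise there is a set $I$, minimal for inclusion, with $m(I)\ge2n+2$.
In $\PP^{2n+1}=\PP(\Hom(k^2,V))$, the subspace $\Pi_i=\PP(\Hom(k^2,W_i))$ has codimension $2c_i=m_i+1$.
So for each $j\in I$, the family $(\Pi_i)_{i\in I\setminus\{j\}}$ has
\[
e=m(I\setminus\{j\})\le2n+1.
\]

We claim that some line $\Lambda\subseteq\PP^{2n+1}$ meets $\Pi_i$ for all $i\in I$ and passes through an injective map $\alpha$.
Suppose first that some $W_j$ with $j\in I$ contains three independent vectors $w_0,w_1,w_2$.
The maps with columns $(xw_0+yw_1,\ xw_1+yw_2)$, for $[x:y]\in\PP^1$, are all injective and form a line $L\subseteq\Pi_j$.
Lemma~\ref{lem:incidence}~(2) then proves the claim.
Otherwise $Z_i$ is a point and $m_i=2n-3$ for all $i\in I$.
As $m_i\le n$ by Proposition~\ref{prop:lines}, we get $n=m_i=|I|=3$, and so $e=6<2n+1$.
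In this case we apply Lemma~\ref{lem:incidence}~(1) to any injective map in $\Pi_j$.

Next, every point of $\Lambda$ is an injective map.
Indeed, suppose that $[\beta]\in\Lambda$ has rank one, with image $kv$ and kernel $kz$.
Every other point of $\Lambda$ is of the form $[\alpha+c\beta]$ with $c\in k$, and its image contains $v'=\alpha(z)\ne0$.
Hence each $W_i$ with $i\in I$ contains $v$ or $v'$.
Proposition~\ref{prop:lines}, applied to $\{i\mid v\in W_i\}$ and to $\{i\mid v'\in W_i\}$, gives $m(I)\le2n$, which is false.

Sending a map to its image therefore defines a morphism $g\colon\Lambda\to X$ with $g^*\Sc\cong\Oc_\Lambda(-1)^{\oplus2}$.
It has degree two and meets $Z_i$ for all $i\in I$, contrary to \eqref{eq:curve}.
\end{proof}

\subsection{Proof of the criterion}\label{ss:criterion}

It remains to see that Proposition~\ref{prop:lines} is enough when $d\ne2$.

\begin{lem}\label{lem:minimal}
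In Setting~\ref{set:grass}, let $d\ne2$, and let $I$ be minimal for inclusion with $m(I)\ge n+1$.
Then $\dim W_I\ge d-1$.
\end{lem}

\begin{proof}
This is clear if $d=1$ or $|I|=1$.
Otherwise $d\ge3$, and we choose distinct $j,j'\in I$.
Using $r_i=m_i+1$ for $i=j,j'$ and $r_i\le2m_i$ for the other indices, we get
\[
d\sum_{i\in I}c_i=\sum_{i\in I}r_i\le m(I\setminus\{j\})+m(I\setminus\{j'\})+2\le2(n+1).
\]
Hence $\dim W_I\ge n+1-\sum_{i\in I}c_i\ge(d-2)(n+1)/d>d-2$.
\end{proof}

The next statement contains Theorem~\ref{introthm}.

\begin{thm}\label{thm:main}
In Setting~\ref{set:grass}, the variety $\tilde X$ is Fano if and only if one of the following holds:
\begin{enumerate}
\item $d\ne2$ and $m\le n$;
\item $d=2$, $m\le2n+1$, and $m(I)\le n$ whenever $W_I\ne0$.
\end{enumerate}
In that case $-K_{\tilde X}$ is globally generated.
\end{thm}

\begin{proof}
Sufficiency and the last assertion are Proposition~\ref{prop:sufficient}.
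Conversely, let $\tilde X$ be Fano.
For $d=2$, Propositions~\ref{prop:lines} and~\ref{prop:conics} give (2).
For $d\ne2$, suppose that $m\ge n+1$, and take a minimal set $I$ with $m(I)\ge n+1$.
Then $\dim W_I\ge d-1$ by Lemma~\ref{lem:minimal}, contrary to Proposition~\ref{prop:lines}.
\end{proof}

\begin{rem}
The criterion is also stated in \cite[Theorem~3.10]{Masamura} as $\theta<n+1$, where
\[
\theta=\max_I\frac{m(I)}{\max\{1,d-\dim W_I\}}.
\]
This form follows as well.
For $d=2$, it restates condition (2).
For $d\ne2$, we have $\theta\le m$, and Lemma~\ref{lem:minimal} shows that $m\ge n+1$ implies $\theta\ge n+1$.
Masamura proves in addition that $\theta H-\sum_im_iE_i$ is always nef \cite[Proposition~3.5]{Masamura}.
That statement is not part of the criterion, and we neither use nor reprove it.
\end{rem}

\subsection{The four-dimensional cases}

We end by recovering \cite[Theorems~1.2 and~1.3]{Masamura}.
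A smooth quadric fourfold with a chosen family of planes can be identified with $\Gr(2,V)$, where $\dim V=4$, so that the family consists of the $\Gr(2,W)$ for hyperplanes $W\subseteq V$.
We regard these hyperplanes as points of $\PP^3=\PP(V^\vee)$.

\begin{cor}[Masamura]\label{cor:fourfolds}
Let $\tilde X$ be the successive blowup of $X$ along $s$ planes that meet transversely.
\begin{enumerate}
\item If $X=\PP^4$, then $\tilde X$ is Fano exactly when $s\le4$.
\item If $X$ is a smooth quadric fourfold and the planes belong to one family, then $\tilde X$ is Fano exactly when $s\le7$ and no four of the corresponding points of $\PP^3$ are coplanar.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $(d,n)=(1,4)$ and with $(d,n)=(2,3)$.
In both cases $m(I)=|I|$.
In the second, $W_I\ne0$ means that the points indexed by $I$ are coplanar.
\end{proof}

\begin{thebibliography}{HMSV06}

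\bibitem[BR26]{BelmansReineke}
P.~Belmans and M.~Reineke, \emph{Fano 4-fold quiver moduli from subspace quivers}, arXiv:2607.12895.

\bibitem[BS25]{BiswasSaha}
I.~Biswas and P.~Saha, \emph{Blow-up of a generalized flag variety}, arXiv:2505.02203.

\bibitem[Cas25]{Casagrande}
C.~Casagrande, \emph{Towards the classification of Fano 4-folds with $b_2\ge7$}, arXiv:2508.21207.

\bibitem[HMSV06]{HMSV}
B.~Howard, J.~Millson, A.~Snowden, and R.~Vakil, \emph{The moduli space of $n$ points on the line is cut out by simple quadrics when $n$ is not six}, arXiv:math/0607372.

\bibitem[HKLS25]{HKLS}
J.~Hu, H.~Ke, C.~Li, and L.~Song, \emph{Mirror symmetry for certain blowups of Grassmannians}, arXiv:2502.13545.

\bibitem[Li09]{Li}
L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), no.~2.

\bibitem[Man22]{Manivel}
L.~Manivel, \emph{A four-dimensional cousin of the Segre cubic}, arXiv:2211.16154.

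\bibitem[Mas26]{Masamura}
Y.~Masamura, \emph{Fano blowups of Grassmannians along sub-Grassmannians}, arXiv:2611.19973.

\bibitem[Sec26]{Secci}
S.~A.~Secci, \emph{The blow-up of the cubic fourfold along eight planes is Fano}, arXiv:2610.25532.

\end{thebibliography}

\end{document}
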